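\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\St}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bX}{\boldsymbol{X}}
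\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\KL}{KL}
\numberwithin{equation}{section}

\title{Stability and convergence of Wasserstein barycenters\\ in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wasserstein barycenter of a random density on $\R^d$ is known to be stable in weak topologies, and convex penalties have been added to its definition in order to estimate its density. In this paper, the distributions at which the \emph{unpenalized} barycenter is continuous in total variation are characterized in every dimension: they are those for which the second order balance inequality of Kim and Pass is an equality. This condition holds for every finite family of densities. Through a new regularity theorem for the degenerate Monge--Amp\`ere equation, it is also proved for every random density that is bounded above and below on a convex support. The empirical barycenter then obeys a strong law of large numbers in total variation, either without penalty or with a penalty vanishing at any speed. This law can fail for nonconvex supports. Finally, in smooth deformation models, the Kullback--Leibler risk of the barycenter of $n$ observations with entropic penalization $\gamma\in[0,1]$ is shown to be $O(1/n+\gamma^2)$, which is sharp.
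\end{abstract}

\section{Introduction}

Let $\PP_2(\R^d)$ be the set of probability measures with a finite second moment, endowed with the quadratic Wasserstein distance $W_2$. Following \cite{AC,LGL}, a barycenter $\mu_\P$ of a distribution $\P$ on $\PP_2(\R^d)$ is a minimizer of
\begin{equation}\label{eq:bar}
\mu\longmapsto\int W_2^2(\mu,\nu)\,d\P(\nu).
\end{equation}
Given independent random measures $\bnu_1,\dots,\bnu_n$ with law $\P$, its natural estimator is the barycenter $\bmu_{\P_n}$ of $\P_n=\frac1n\sum_i\delta_{\bnu_i}$. When the $\bnu_i$ are absolutely continuous (a.c.), both barycenters are unique and a.c., and $W_2(\bmu_{\P_n},\mu_\P)\to0$. Weak convergence, however, gives no control of the \emph{density} of $\bmu_{\P_n}$, which could oscillate or vanish on a large set.

To estimate the density of $\mu_\P$, Bigot, Cazelles and Papadakis \cite{BCP} proposed to use the minimizer $\bmu_{\P_n}^\gamma$ of
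\begin{equation}\label{eq:pen}
J_{\P_n}^\gamma(\mu)=\frac1n\sum_{i=1}^nW_2^2(\mu,\bnu_i)+\gamma E(\mu),
\end{equation}
where $E$ is a strictly convex penalty. For a Sobolev penalty and a smooth positive $\mu_\P$, they obtain consistency in $L^2$ when $\gamma\to0$ and $\gamma^2n\to\infty$. In their analysis all the control on the density comes from $E$, so their stability and variance bounds blow up as $\gamma\to0$. This leaves a basic question: is the barycenter itself unstable as a density, or is the blow-up an artifact of the method?

We answer this question in every dimension. Let $A^{\mu,\nu}$ be the almost everywhere derivative of the optimal map from $\mu$ to $\nu$. Our main theorem states that the map $\P\mapsto\mu_\P$ is continuous in total variation at $\P$ \emph{if and only if}
\begin{equation}\label{eq:balance}
\int A^{\mu_\P,\nu}(x)\,d\P(\nu)=I\qquad\text{for $\mu_\P$-almost every $x$.}
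\end{equation}
We then verify \eqref{eq:balance} under hypotheses that bear only on the data. No smoothness of the data is required, and nothing is assumed on the unknown barycenter.

\subsection{Related work in the literature}

\paragraph*{Stability and consistency of barycenters.}
Consistency in $W_2$ is due to Le Gouic and Loubes \cite{LGL}. H\"older stability in $W_2$ is proved in \cite{CDM}. The rate $1/n$ for $W_2^2$ is obtained in \cite{LPRS} under a pinching condition on the optimal maps. Estimators that first smooth the observations are studied in \cite{ZP,LZC}. Regarding densities, one knows absolute continuity and $L^\infty$ bounds \cite{AC,KP,Ma}, which yield only weak compactness. To the best of our knowledge, strong convergence of the densities of unpenalized barycenters of three or more measures was not known for $d\ge2$, outside families with explicit barycenters such as Gaussian measures.

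\paragraph*{Penalized barycenters.}
After \cite{BCP}, Carlier, Eichinger and Kroshnin \cite{CEK} proved regularity estimates, a law of large numbers in Sobolev norms and a central limit theorem for the entropic penalty. Other regularizations are considered in \cite{Chizat,ZN}. The strong convergence results of \cite{BCP,CEK} rely on the strict convexity of the penalty and do not cover $\gamma=0$.

\paragraph*{Second order properties of optimal maps.}
Kim and Pass \cite[Theorem 4.4]{KP} showed that \eqref{eq:balance} always holds with ``$\preceq$'' in place of ``$=$''. De Philippis and Figalli proved $W^{2,1}$ regularity \cite{DF1} and strong $W^{2,1}$ stability \cite{DF2} for the Monge--Amp\`ere equation with a right-hand side bounded above and below. These theorems do not apply here, because no lower bound on the density of a barycenter is available, and Mooney \cite{Mooney} showed that $W^{2,1}$ regularity can fail under an upper bound alone.

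\paragraph*{Borrowed techniques.}
Upgrading weak to strong convergence through a strictly convex integral is a classical device \cite{Visintin}. Our regularity theorem uses Macbeath regions \cite{ELR}, Caffarelli's centered sections \cite{Caf}, and the idea from \cite{DF1} of bounding the Hessian from below on a large part of a normalized section. The proof of the rate uses the integration by parts of \cite{Cordero} and the variance inequality of \cite{CMRS}.

\subsection{Contributions and structure of the paper}

\begin{itemize}
\item[-] Section \ref{sec:def} fixes the notation and presents a functional, the stretch, which detects whether a weakly convergent sequence of densities converges strongly.
\item[-] Section \ref{sec:stab} contains the characterization of stability in total variation (Theorem \ref{th:main}). Condition \eqref{eq:balance} is proved for random densities with convex supports (Theorem \ref{th:balanced}), by means of a regularity result for the degenerate Monge--Amp\`ere equation (Theorem \ref{th:MA}).
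\item[-] Section \ref{sec:conv} gives the law of large numbers in total variation, with no relation between $n$ and $\gamma$ (Theorem \ref{th:LLN}), and a sharp rate in relative entropy for smooth models (Theorem \ref{th:rate}).
\item[-] Section \ref{sec:discuss} treats the case where each measure is observed through a finite sample.
\item[-] The proofs of the main results are collected in Appendix \ref{app}.
\end{itemize}

\section{Definitions, notation and first results}\label{sec:def}

\subsection{Optimal maps and their derivatives}

We denote by $\DD$ the set of a.c.\ measures in $\PP_2(\R^d)$, and we identify such a measure with its density. The norm of $L^q(\R^d)$ is $\|\cdot\|_q$, so that $\|\mu-\nu\|_1$ is the total variation norm. The letters $c,C$ stand for positive constants that may vary between occurrences.

The distributional Hessian of a convex function $\psi$ is a measure $D^2\psi=H\,dy+D^2_s\psi$. Here $H$ is the Alexandrov Hessian and $D_s^2\psi$ is singular and positive semidefinite. We write $\Delta_s\psi=\tr D_s^2\psi$.

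The following facts are classical, see \cite{McCann} and \cite[Sections 5.5 and 6.2]{AGS}. For $\nu\in\DD$ and $\mu\in\PP_2(\R^d)$, the optimal map from $\nu$ to $\mu$ is the $\nu$-a.e.\ unique gradient $\nabla\psi$ of a convex function pushing $\nu$ to $\mu$. Its derivative $H=H^{\nu,\mu}$ is determined $\nu$-a.e. The measure $\mu$ is a.c.\ if and only if $H$ is invertible $\nu$-a.e. In that case the optimal map from $\mu$ to $\nu$ is the inverse of $\nabla\psi$, and its derivative $A=A^{\mu,\nu}$ satisfies
\begin{equation}\label{eq:jac}
A(\nabla\psi)=H^{-1},\qquad \nu=\mu(\nabla\psi)\det H\qquad\text{$\nu$-a.e.}
\end{equation}

\subsection{Barycenters of a random density}

The set $\DD$ is a Polish space for the metric $(\|\nu-\nu'\|_1^2+W_2^2(\nu,\nu'))^{1/2}$, which has the same Borel sets as $W_2$. Let $W_2(\DD)$ be the set of distributions $\P$ on $\DD$ such that $\iint|x|^2d\nu\,d\P(\nu)<\infty$. We equip it with the associated Wasserstein distance
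\[
\TT(\P,\Q)^2=\inf\ \E\big(\|\bnu-\bnu'\|_1^2+W_2^2(\bnu,\bnu')\big),
\]
where the infimum is over couplings of $\bnu\sim\P$ and $\bnu'\sim\Q$. As on any Polish space, finitely supported distributions are dense, and $\TT(\P_n,\P)\to0$ almost surely for the empirical distributions $\P_n$. By \cite{LGL}, every $\P\in W_2(\DD)$ has a unique barycenter, and
\begin{equation}\label{eq:weak}
\TT(\Q_k,\P)\to0\quad\Longrightarrow\quad W_2(\mu_{\Q_k},\mu_\P)\to0 .
\end{equation}

\subsection{The stretch functional}

\begin{defi}
For $\mu\in\PP_2(\R^d)$ and $\nu\in\DD$, the \emph{stretch} from $\mu$ to $\nu$ is
\[
\St(\mu,\nu)=\int\tr\big((H^{\nu,\mu})^{-1}\big)\,d\nu\in(0,+\infty],
\]
where $\tr H^{-1}=+\infty$ if $H$ is singular.
\end{defi}

If $\St(\mu,\nu)$ is finite, then $\mu$ is a.c.\ and $\St(\mu,\nu)=\int\tr A^{\mu,\nu}d\mu$ by \eqref{eq:jac}. The first expression is strictly convex in $H$. The second is linear in $A$, and thus suited to barycenters.

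\begin{thm}\label{th:stretch}
Let $\nu_k,\nu\in\DD$ and $\mu_k,\mu\in\PP_2(\R^d)$ satisfy $\|\nu_k-\nu\|_1\to0$ and $W_2(\mu_k,\mu)\to0$.
\begin{itemize}
\item[(i)] One has $\liminf_k\St(\mu_k,\nu_k)\ge\St(\mu,\nu)$.
\item[(ii)] If $\St(\mu_k,\nu_k)\to\St(\mu,\nu)<\infty$, then $\|\mu_k-\mu\|_1\to0$.
\item[(iii)] If $\mu_k,\mu\in\DD$ and $\|\mu_k-\mu\|_1\to0$, then $H^{\nu_k,\mu_k}\to H^{\nu,\mu}$ in $\nu$-measure.
\end{itemize}
\end{thm}

The next statement is the integrated form of the inequality of \cite{KP}. A short proof is included for completeness.

\begin{proposition}\label{prop:KP}
For every $\P\in W_2(\DD)$, the barycenter $\mu_\P$ is a.c.\ and
\begin{equation}\label{eq:KP}
\int\St(\mu_\P,\nu)\,d\P(\nu)\le d .
\end{equation}
Equality holds if $\P$ is finitely supported.
\end{proposition}

\begin{defi}
A distribution $\P\in W_2(\DD)$ is \emph{balanced} if equality holds in \eqref{eq:KP}.
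\end{defi}

Since $\int A^{\mu_\P,\nu}d\P(\nu)\preceq I$ holds $\mu_\P$-a.e.\ (see \eqref{eq:average} below), being balanced is equivalent to \eqref{eq:balance}.

\section{Stability of barycenters in total variation}\label{sec:stab}

\subsection{Characterization of stability}

\begin{thm}\label{th:main}
For $\P\in W_2(\DD)$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $\|\mu_{\Q_k}-\mu_\P\|_1\to0$ for every sequence $(\Q_k)$ in $W_2(\DD)$ such that $\TT(\Q_k,\P)\to0$;
\item[(ii)] $\P$ is balanced.
\end{itemize}
\end{thm}

Combined with Proposition \ref{prop:KP}, this shows that the barycenter of finitely many densities is always a continuous operation in total variation.

\begin{cor}\label{cor:finite}
For $1\le i\le m$, let $\nu_i^k\to\nu_i$ in $\DD$, that is, in $L^1$ and with convergence of second moments. Let $\lambda^k\to\lambda$ be probability vectors. Then the barycenter of $(\nu_i^k)_i$ with weights $\lambda^k$ converges in $L^1$ to the barycenter of $(\nu_i)_i$ with weights $\lambda$.
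\end{cor}

\subsection{Balanced distributions}

For a continuous population, \eqref{eq:balance} involves the unknown barycenter. We now give a sufficient condition on the data alone.

\begin{hyp}\label{hyp:convex}
For $\P$-almost every $\nu$, the support of $\nu$ is convex, the density of $\nu$ is bounded, and it is bounded away from zero on each bounded subset of the support.
\end{hyp}

The support and the bounds may depend on $\nu$ in an arbitrary way. Examples are densities lying between two positive constants on a random convex body, and bounded continuous positive densities on $\R^d$.

\begin{thm}\label{th:balanced}
A distribution $\P\in W_2(\DD)$ is balanced in each of the following cases:
\begin{itemize}
\item[(a)] Assumption \ref{hyp:convex} holds;
\item[(b)] for $\P$-almost every $\nu$, the optimal map from $\mu_\P$ to $\nu$ is the gradient of a convex function in $W^{2,1}_{\rm loc}(O)$, where $O$ is the interior of the convex hull of the support of $\mu_\P$.
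\end{itemize}
\end{thm}

Case (b) is elementary and covers deformation models with Lipschitz maps. In case (a), the potentials solve Monge--Amp\`ere equations whose right-hand side may vanish on an unknown set, so their Hessians may have a singular part. The next theorem shows that this part lies where the equation degenerates. Recall that the Monge--Amp\`ere measure of a convex function $\phi$ is $B\mapsto|\partial\phi(B)|$.

\begin{thm}\label{th:MA}
Let $\phi:\R^d\to\R$ be convex and Lipschitz, with Monge--Amp\`ere measure $f\,dx$ for some $f\in L^\infty(\R^d)$. Then $D_s^2\phi$ gives no mass to the set
\[
\Big\{x:\ \liminf_{r\to0}\ \frac1{|B(x,r)|}\int_{B(x,r)}f>0\Big\}.
\]
\end{thm}

\subsection{Discussion on the stability theorem}

Convexity of the supports cannot be removed from Assumption \ref{hyp:convex}.

\begin{ex}\label{ex:gap}
Let $d=1$, let $a$ be uniform on $[0,1]$, and let $\bnu=\one_{[0,a]}+\one_{[a+1,2]}$. Its quantile function is $t+\one_{t>a}$. Barycenters on the line are obtained by averaging quantile functions. Hence $\mu_\P=\frac12\one_{[0,2]}$, whereas $\bmu_{\P_n}$ is the indicator function of a subset of $[0,2]$. Therefore
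\[
\|\bmu_{\P_n}-\mu_\P\|_1=1\qquad\text{for every $n$.}
\]
Here $\St(\mu_\P,\bnu)=1/2$. Taking products with the uniform law on $[0,1]^{d-1}$ gives the same failure of convergence in dimension $d$.
\end{ex}

In this example each optimal map has a jump. In the population the jumps are averaged into an a.c.\ derivative, whereas in a finite sample each of them opens a crack in the barycenter. The proof of Theorem \ref{th:main} produces such cracks whenever the derivatives of the optimal maps concentrate.

\section{Convergence properties of empirical barycenters}\label{sec:conv}

In this section $\bnu_1,\bnu_2,\dots$ are independent with law $\P\in W_2(\DD)$, and $\bmu^0_{\P_n}=\bmu_{\P_n}$.

\subsection{Convergence of \texorpdfstring{$\bmu_{\P_n}^\gamma$ towards $\mu_\P$}{the empirical barycenter}}

When the measures are supported in a compact convex set $\Omega$, we minimize \eqref{eq:pen} over probability measures on $\Omega$. As in \cite{BCP}, we use a penalty of the form
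\begin{equation}\label{eq:G}
E(\mu)=\int_\Omega G(\mu(x))\,dx\quad\text{if $\mu$ is a.c.},\qquad E(\mu)=+\infty\quad\text{otherwise},
\end{equation}
where $G:[0,\infty)\to[0,\infty)$ is continuous, strictly convex and superlinear. The minimizer exists and is unique \cite{BCP}.

\begin{thm}\label{th:LLN}
Let $\P$ be balanced. With probability one, the following statements hold.
\begin{itemize}
\item[(i)] $\|\bmu_{\P_n}-\mu_\P\|_1\to0$.
\item[(ii)] If $\P$-almost every $\nu$ is supported in $\Omega$ and $E$ is given by \eqref{eq:G}, then $\|\bmu^{\gamma_n}_{\P_n}-\mu_\P\|_1\to0$ for every sequence $\gamma_n\ge0$ tending to zero.
\item[(iii)] If $\P$ gives positive mass to bounded densities, these convergences hold in $L^q$ for all $1\le q<\infty$.
\end{itemize}
In particular, the theorem applies under Assumption \ref{hyp:convex}, with convergence in every such $L^q$.
\end{thm}

\begin{rmq}
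For $d=1$, being balanced is also necessary for (i). Let $Q_\nu'$ be the a.e.\ derivative of the quantile function of $\nu$, so that $\St(\mu,\nu)=\int_0^1Q_\nu'/Q_\mu'$. Almost surely, $Q'_{\bmu_{\P_n}}=\frac1n\sum_iQ'_{\bnu_i}$ tends to $\E Q_{\bnu_1}'$ almost everywhere. If (i) holds, this limit equals $Q'_{\mu_\P}$, by Theorem \ref{th:stretch}(iii) applied with the uniform law on $[0,1]$. Hence $\E\,\St(\mu_\P,\bnu_1)=1$.
\end{rmq}

\subsection{Rate of convergence}

No rate is possible in Theorem \ref{th:LLN}. Indeed, if the $\bnu_i$ are random translates of one density, then $\bmu_{\P_n}$ is a translate of $\mu_\P$, and the $L^1$ modulus of continuity of $\mu_\P$ can decay arbitrarily slowly. We therefore turn to a smooth model on $\R^d$.

\begin{hyp}\label{hyp:smooth}
One has $\mu_\P=e^{-V}$ with $V\in C^2(\R^d)$ and $\int|x|^{d+9}d\mu_\P<\infty$. There is $L\ge1$ such that $\nabla V$ is $L$-Lipschitz and, for $\P$-almost every $\nu$, the optimal map from $\mu_\P$ to $\nu$ is $\nabla\phi_\nu$, where $\phi_\nu\in C^3(\R^d)$,
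\[
L^{-1}I\preceq D^2\phi_\nu\preceq LI,\qquad|\nabla\phi_\nu(0)|\le L,
\]
and the vector fields $\nabla\Delta\phi_\nu$ and $D^2\phi_\nu\nabla V$ are $L$-Lipschitz.
\end{hyp}

The constant $L$ may be large, and $V$ need not be convex. For instance, $\phi_\nu$ may be a random quadratic function plus a random smooth perturbation supported in a fixed ball, with uniform bounds. Here $\bmu_{\P_n}^\gamma$ minimizes \eqref{eq:pen} over $\PP_2(\R^d)$ with $E(\mu)=\int\mu\log\mu$, and $\KL(\sigma|\mu)=\int\sigma\log(\sigma/\mu)$.

\begin{thm}\label{th:rate}
Under Assumption \ref{hyp:smooth}, there is a constant $C$ depending only on $d$, $L$ and $\mu_\P$ such that, for all $n\ge1$ and $\gamma\in[0,1]$,
\[
\E\,\KL\big(\bmu_{\P_n}^\gamma\,\big|\,\mu_\P\big)\le C\Big(\frac1n+\gamma^2\Big).
\]
In particular, by Pinsker's inequality, $\E\|\bmu_{\P_n}-\mu_\P\|_1\le\sqrt{2C/n}$.
\end{thm}

Both terms are sharp. Take $\bnu_i=\mathcal N(a_i,I)$, where $a_i=\pm e_1$ with equal probabilities. Then $\bmu_{\P_n}^\gamma=\mathcal N(\frac1n\sum_ia_i,s^2I)$ with $s^2-s=\gamma/2$, as one checks from \eqref{eq:CEK} below. The risk equals $\frac1{2n}+\frac d2(s^2-1-2\log s)$, which is of order $1/n+\gamma^2$.

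\section{Discussion}\label{sec:discuss}

We return to the statistical model of \cite{BCP}. Let $\P$ be balanced and carried by measures supported in a compact convex set $\Omega$. Suppose that each $\bnu_i$ is known only through a sample $\bX_{i,1},\dots,\bX_{i,p_i}$ drawn from it. Let $\bnu_{p_i}$ be the empirical measure of this sample, let $p=\min_ip_i$, and let $\hat\bmu^\gamma_{n,p}$ minimize
\[
\hat J(\mu)=\frac1n\sum_{i=1}^nW_2^2(\mu,\bnu_{p_i})+\gamma E(\mu),
\]
where $E$ is given by \eqref{eq:G} with $G(t)=t\log t-t+1$ or $G(t)=t^2$. We split the error at $\bmu_{\P_n}^\gamma$.

\paragraph{Sampling term.}
By the inequalities of Pinsker and of Cauchy--Schwarz respectively, both penalties satisfy $E(\mu)+E(\mu')-2E(\frac{\mu+\mu'}2)\ge c\|\mu-\mu'\|_1^2$. Since $W_2^2(\cdot,\nu)$ is convex, comparing $\bmu_{\P_n}^\gamma$ with the midpoint of the two minimizers gives
\[
c\gamma\|\hat\bmu^\gamma_{n,p}-\bmu^\gamma_{\P_n}\|_1^2\le J_{\P_n}^\gamma(\hat\bmu^\gamma_{n,p})-J_{\P_n}^\gamma(\bmu^\gamma_{\P_n})\le\frac2n\sum_{i=1}^n\sup_\mu\big|W_2^2(\mu,\bnu_{p_i})-W_2^2(\mu,\bnu_i)\big|.
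\]
By Kantorovich duality, the $i$-th supremum is at most $\sup_\psi|\int(|y|^2-2\psi)\,d(\bnu_{p_i}-\bnu_i)|$, where $\psi$ ranges over convex functions with Lipschitz constant at most $\max_\Omega|x|$. It is shown in \cite{CRLVP} that the expectation of this quantity is at most $Cr_d(p)$, where
\[
r_d(p)=p^{-1/2}\ \ (d\le3),\qquad r_4(p)=p^{-1/2}\log(1+p),\qquad r_d(p)=p^{-2/d}\ \ (d\ge5).
\]

\paragraph{Variance and bias terms.}
By Theorem \ref{th:LLN}(ii), $\E\|\bmu_{\P_n}^\gamma-\mu_\P\|_1\to0$ whenever $n\to\infty$ and $\gamma\to0$.

\medskip
Consequently, in every dimension,
\[
\E\|\hat\bmu^\gamma_{n,p}-\mu_\P\|_1\to0\qquad\text{as soon as}\qquad n\to\infty,\quad\gamma\to0,\quad\gamma/r_d(p)\to\infty .
\]
For a balanced population, the penalty is thus needed only to compensate for the discreteness of the samples, and it need not be tuned to the number of measures.

One may also smooth each sample and use no penalty, as in \cite{ZP}. A kernel estimator with a compactly supported probability kernel and a bandwidth $b\to0$ such that $pb^d\to\infty$ is consistent in $L^1$ for every density \cite{Devroye}, and it is also consistent in $W_2$. By Theorem \ref{th:main}, the barycenter of these estimators converges to $\mu_\P$ in $L^1$, in probability, as $n,p\to\infty$.

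Two questions are not settled here. We do not know whether being balanced is necessary for the law of large numbers alone when $d\ge2$. Nor do we know whether a polynomial rate follows from smoothness of the data only, without an assumption on the optimal maps.

\appendix

\section{Proofs of the paper}\label{app}

\subsection{Proof of the properties of the stretch}

For $\nu\in\DD$, let $O_\nu$ be the interior of the convex hull of its support. Note that $\nu(O_\nu)=1$.

\begin{lemma}\label{lem:grad}
For every compact $K\subset O_\nu$ there is $\delta>0$ with the following property. Let $\nu'\in\DD$ satisfy $\|\nu'-\nu\|_1\le\delta$, and let $\psi$ be convex and finite $\nu'$-a.e. Then $\psi$ is finite near $K$, and $\nu'(|\nabla\psi|\ge\delta|\xi|)\ge\delta$ for every $\xi\in\partial\psi(K)$.
\end{lemma}

\begin{proof}
By compactness there is $a\in(0,1)$ such that, for all $y\in K$ and all unit vectors $e$, the set $\{z:(z-y)\cdot e>a,\ |z-y|<1/a\}$ has $\nu$-mass larger than $2a$. With $\delta=a^2$, its $\nu'$-mass exceeds $a$. Hence $y$ is interior to the domain of $\psi$. If $0\ne\xi\in\partial\psi(y)$ and $e=\xi/|\xi|$, monotonicity of $\partial\psi$ gives $|\nabla\psi|\ge a^2|\xi|$ on that set.
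\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stretch}]
It is enough to prove each claim along a subsequence of an arbitrary subsequence. Let $\nabla\psi_k$ be the optimal map from $\nu_k$ to $\mu_k$, with derivative $H_k$. By Lemma \ref{lem:grad} and the tightness of $(\mu_k)$, the $\psi_k$ are eventually equi-Lipschitz on each compact subset of $O_\nu$. After adding constants and extracting, $\psi_k\to\psi$ locally uniformly on $O_\nu$, and $\nu_k\to\nu$ a.e. Then $\nabla\psi_k\to\nabla\psi$ a.e.\ on $O_\nu$, so $\nabla\psi$ is the optimal map from $\nu$ to $\mu$. Let $H$ be its derivative.

Call a compact set $K\subset O_\nu$ \emph{good} if $\Delta_s\psi(K)=0$, the restrictions of $\nu$ and $H$ to $K$ are continuous, $\nu>0$ on $K$, and $\nu_k\to\nu$ uniformly on $K$. If $\mu$ is a.c., we also require $H$ to be invertible on $K$. By the theorems of Lusin and Egorov, an increasing sequence of good sets exhausts $\nu$.

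Let $K$ be good and let $P$ be a continuous field of positive semidefinite matrices on $K$. Extend $P^{1/2}$ continuously as a symmetric field, and multiply its square by cutoffs decreasing to $\one_K$. Since $H_k\,dy\preceq D^2\psi_k$ and $D^2\psi_k\to D^2\psi$ weakly, we get
\begin{equation}\label{eq:usc}
\limsup_k\int_K\tr(PH_k)\,d\nu\le\int_K\tr(PH)\,d\nu .
\end{equation}
As $\nu_k/\nu\to1$ uniformly on $K$, the same holds with $\nu_k$ on the left. We also use the following identity, valid for $X\succ0$ and $B$ symmetric, in which $|\cdot|$ is the Frobenius norm:
\begin{equation}\label{eq:square}
\tr X^{-1}=2\tr B-\tr(B^2X)+|X^{-1/2}-X^{1/2}B|^2 .
\end{equation}

(i) Take $B=(H+\eps I)^{-1}$ on $K$. By \eqref{eq:square} and \eqref{eq:usc},
\[
\liminf_k\St(\mu_k,\nu_k)\ge\int_K\big(2\tr B-\tr(B^2H)\big)d\nu\ge\int_K\tr B\,d\nu .
\]
Let $\eps\to0$ and let $K$ increase.

(ii) Now $\mu$ is a.c., and so is $\mu_k$ for large $k$. Take $B=H^{-1}$. For good sets $K\subset K'$, \eqref{eq:square} and \eqref{eq:usc} on $K'$ give
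\[
\limsup_k\int_K|H_k^{-1/2}-H_k^{1/2}H^{-1}|^2d\nu_k\le\St(\mu,\nu)-\int_{K'}\tr H^{-1}d\nu .
\]
The right-hand side tends to zero as $K'$ increases. The function $X\mapsto\tr X^{-1}+\tr(H^{-2}X)$ has compact sublevel sets among positive definite matrices, and its only minimizer is $H$. Hence $H_k\to H$ in $\nu$-measure. By \eqref{eq:jac}, $\mu_k(\nabla\psi_k)\to\mu(\nabla\psi)>0$ in $\nu$-measure. Thus, for continuous compactly supported $g\ge0$,
\[
\int(\mu_k-g)_+\,dx=\int\Big(1-\frac{g(\nabla\psi_k)}{\mu_k(\nabla\psi_k)}\Big)_+d\nu_k\longrightarrow\int(\mu-g)_+\,dx .
\]
Since $\|\mu_k-\mu\|_1=2\int(\mu_k-\mu)_+$, we obtain $\limsup_k\|\mu_k-\mu\|_1\le4\|\mu-g\|_1$, which can be made arbitrarily small.

(iii) Given $\eps>0$, choose a continuous $g$ with $\mu(g\ne\mu)<\eps$. Then
\[
\nu_k\big(|\mu_k-g|\circ\nabla\psi_k>\eps\big)=\mu_k(|\mu_k-g|>\eps)\le\eps+o(1),
\]
while $g(\nabla\psi_k)\to g(\nabla\psi)$ $\nu$-a.e. Hence $\mu_k(\nabla\psi_k)\to\mu(\nabla\psi)$ in $\nu$-measure. By \eqref{eq:jac}, the matrices $N_k=H^{-1/2}H_kH^{-1/2}$ satisfy $\det N_k\to1$ in $\nu$-measure. Since $\tr N_k\ge d(\det N_k)^{1/d}$, the negative part of $\tr N_k-d$ tends to zero in $L^1(\nu)$. By \eqref{eq:usc} with $P=H^{-1}$, so does its positive part on each good set. Finally, $\tr N_k\to d$ and $\det N_k\to1$ force $N_k\to I$.
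\end{proof}

\begin{lemma}\label{lem:avg}
If $\TT(\Q_k,\P)\to0$ and $W_2(\mu_k,\mu)\to0$, then
\[
\liminf_k\int\St(\mu_k,\nu)\,d\Q_k(\nu)\ge\int\St(\mu,\nu)\,d\P(\nu).
\]
If moreover $\int\St(\mu_k,\nu)\,d\Q_k\le\int\St(\mu,\nu)\,d\P<\infty$ for all $k$, then $\|\mu_k-\mu\|_1\to0$.
\end{lemma}

\begin{proof}
By Skorokhod's theorem there are $\bnu^k\sim\Q_k$ converging almost surely in $L^1$ to $\bnu\sim\P$. The first claim follows from Theorem \ref{th:stretch}(i), which also gives measurability, and from Fatou's lemma. Suppose that $\|\mu_k-\mu\|_1\ge\eps>0$ along a subsequence. Along it, Theorem \ref{th:stretch}(i) and (ii) give the \emph{strict} inequality $\liminf_k\St(\mu_k,\bnu^k)>\St(\mu,\bnu)$ almost surely. Fatou's lemma then contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\sigma$ be the barycenter of $\nu_1,\dots,\nu_m\in\DD$ with weights $\lambda_i>0$. Then $\sigma$ is a.c., and the optimal map from $\sigma$ to $\nu_i$ has a monotone and $\lambda_i^{-1}$-Lipschitz version $T_i:\R^d\to\R^d$. Moreover, $DT_i=A^{\sigma,\nu_i}$ and $\sum_i\lambda_iDT_i=I$ hold $\sigma$-a.e.
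\end{lemma}

\begin{proof}
By \cite[Section 4]{AC}, $\sigma$ is the law of $X=\sum_j\lambda_jY_j$, where $(Y_j)$ maximizes $\E|X|^2$ among couplings of the $\nu_j$, and each pair $(X,Y_i)$ is an optimal coupling. Maximality implies that $(\lambda_iY_i,X-\lambda_iY_i)$ is also an optimal coupling, so its support is monotone. This means that $2\lambda_iY_i-X$ is a $1$-Lipschitz function of $X$. Extend this function to a $1$-Lipschitz map $R_i$ on $\R^d$ by Kirszbraun's theorem, and put $T_i=(\id+R_i)/(2\lambda_i)$.

Since $T_1$ is Lipschitz and pushes $\sigma$ to an a.c.\ measure, $\sigma$ is a.c. The last claims follow from $\sum_i\lambda_iT_i=\id$ $\sigma$-a.e., because derivatives agree almost everywhere on a set where two maps agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:KP}]
For finitely supported $\P$, take the trace in Lemma \ref{lem:finite} and integrate. The general inequality follows by approximation, using \eqref{eq:weak} and Lemma \ref{lem:avg}. It implies that $\mu_\P$ is a.c.
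\end{proof}

\subsection{Proof of the stability Theorem \ref{th:main}}

The necessity of the balance condition rests on the following construction of cracks.

\begin{lemma}\label{lem:holes}
In the setting of Lemma \ref{lem:finite}, let $H_i=H^{\nu_i,\sigma}$, let $K_1,\dots,K_m$ be compact sets and let $\eps>0$. There are $\nu_i'\in\DD$ with $W_2(\nu_i',\nu_i)\le\eps$ and $\|\nu_i'-\nu_i\|_1\le2\nu_i(K_i^c)$ whose barycenter $\sigma'$ satisfies
\[
\sigma(\sigma'>0)\le\eps+\frac1d\sum_i\lambda_i\int_{K_i}\tr H_i^{-1}\,d\nu_i .
\]
\end{lemma}

\begin{proof}
Keep $\nu_i$ on $K_i$. Approximate the rest of $\nu_i$ by finitely many atoms, and spread each atom over a very small cube. This gives densities $\nu_i^k\ge\nu_i\one_{K_i}$ with $W_2(\nu_i^k,\nu_i)\to0$. They are carried by $K_i\cup Z_k^d$, where $Z_k\subset\R$ has Lebesgue measure at most $1/k$.

Let $\sigma_k$ be their barycenter and let $T_i^k$ be the maps of Lemma \ref{lem:finite}. By the $W_2$ consistency theorem of \cite{LGL}, $W_2(\sigma_k,\sigma)\to0$. The maps $T_i^k$ are equi-Lipschitz, and they are locally bounded by tightness. Along a subsequence they converge locally uniformly to Lipschitz maps $T_i$, and $\dv T_i^k\to\dv T_i$ weakly$^*$ in $L^\infty$. By stability of optimal plans, $T_i$ is optimal from $\sigma$ to $\nu_i$. Thus $\dv T_i=\tr A^{\sigma,\nu_i}$ $\sigma$-a.e.

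Almost everywhere on $\{\sigma_k>0\}$ we have $\sum_i\lambda_i\dv T_i^k=d$ and $T_i^k\in K_i\cup Z_k^d$. Moreover $\dv T_i^k\ge0$ a.e.\ on $\R^d$. So, for continuous functions $\chi_i$ with $\one_{K_i}\le\chi_i\le1$,
\[
d\,\sigma(\sigma_k>0)\le\sum_i\lambda_i\int\chi_i(T_i^k)\dv T_i^k\,d\sigma+\sum_i\lambda_i\int\one_{Z_k^d}(T_i^k)\dv T_i^k\,d\sigma .
\]
The first sum tends to $\sum_i\lambda_i\int\chi_i\tr H_i^{-1}d\nu_i$. For the second, let $t$ be the $j$-th coordinate of $T_i^k$. It is nondecreasing on each line parallel to the $j$-th axis, so the integral of $\one_{Z_k}(t)\,\partial_jt$ on such a line is at most $1/k$. The integrands in the second sum are therefore bounded and tend to zero in $L^1_{\rm loc}(dx)$. Hence this sum tends to zero. It remains to choose $\chi_i$ close to $\one_{K_i}$ and then $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(ii)$\Rightarrow$(i). By Proposition \ref{prop:KP},
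\[
\int\St(\mu_{\Q_k},\nu)\,d\Q_k\le d=\int\St(\mu_\P,\nu)\,d\P .
\]
We conclude by \eqref{eq:weak} and Lemma \ref{lem:avg}.

(i)$\Rightarrow$(ii). Put $s=\int\St(\mu_\P,\nu)\,d\P$. Choose finitely supported $\Q_k=\sum_i\lambda_{k,i}\delta_{\nu_{k,i}}$ converging to $\P$ for $\TT$. Let $\sigma_k$ be their barycenters and let $H_{k,i}=H^{\nu_{k,i},\sigma_k}$. By (i), $\|\sigma_k-\mu_\P\|_1\to0$. Skorokhod's theorem, Theorem \ref{th:stretch}(iii) and bounded convergence show that, for each $M$,
\[
\limsup_k\sum_i\lambda_{k,i}\int\min(M,\tr H_{k,i}^{-1})\,d\nu_{k,i}\le s .
\]
The same then holds with $M=M_k$, for some sequence $M_k\to\infty$.

Choose compact sets $K_{k,i}\subset\{\tr H_{k,i}^{-1}\le M_k\}$ that miss at most $1/k$ of the $\nu_{k,i}$-mass of this set. By Markov's inequality and \eqref{eq:KP},
\[
\sum_i\lambda_{k,i}\,\nu_{k,i}(K_{k,i}^c)\le d/M_k+1/k\to0 .
\]
Lemma \ref{lem:holes} with $\eps=1/k$ therefore gives distributions $\Q_k'$ with $\TT(\Q_k',\P)\to0$, whose barycenters satisfy $\limsup_k\sigma_k(\sigma_k'>0)\le s/d$. By (i) again, $\|\sigma_k'-\sigma_k\|_1\to0$, so $\sigma_k(\sigma_k'>0)\to1$. Hence $s\ge d$.
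\end{proof}

\subsection{Proof of the regularity and balance theorems}

\begin{proof}[Proof of Theorem \ref{th:MA}]
Let $A$ be the Alexandrov Hessian of $\phi$, so that $f=\det A$ a.e. We may assume $f\not\equiv0$. The domain of the Legendre transform $\phi^*$ is then bounded with nonempty interior. After subtracting a linear function, $\phi$ tends to $+\infty$ at infinity.

By inner regularity and countable additivity, it suffices to show that $\Delta\phi(K)=0$ for every compact Lebesgue-null set $K$ such that, for some $r_0>0$,
\begin{equation}\label{eq:dens}
\int_{B(z,r)}f\ge r_0|B(z,r)|\qquad\text{for all $z\in K$ and $r\le r_0$.}
\end{equation}
For $h\in(0,1]$, define the Macbeath region
\[
M(x)=\{v:\ \phi(x+v)+\phi(x-v)-2\phi(x)\le h\}.
\]
It is a symmetric convex body, bounded uniformly for $h\le1$ and $x$ in a bounded set. Let $w(x)$ be its inradius. If $\ell_x$ is a supporting affine function at $x$, then
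\begin{equation}\label{eq:flat}
0\le\phi-\ell_x\le h\qquad\text{on }x+M(x).
\end{equation}
Below, constants may depend on $\phi$, $K$ and $r_0$, but not on $h$, $x$, or the radius $r$ introduced in Step 4.

\medskip\noindent\emph{Step 1: neighboring regions are comparable.}
Let $z\in x+\frac12M(x)$ and $v\in\frac12M(x)$. By \eqref{eq:flat}, the second difference of $\phi$ at $z$ with increment $v$ is at most $2h$. By convexity, $v/2\in M(z)$. Thus $M(x)\subset4M(z)$. Applying this twice gives
\begin{equation}\label{eq:engulf}
z\in x+\tfrac18M(x)\quad\Longrightarrow\quad\tfrac14M(x)\subset M(z)\subset4M(x).
\end{equation}
In particular, $z\in x+\frac18M(x)$ implies $x\in z+\frac12M(z)$, and $x\in z+\frac1{64}M(z)$ implies $z\in x+\frac1{16}M(x)$. Hence, for a fixed large ball $B_0$ and all $z\in K$, $z'\in\R^d$,
\begin{equation}\label{eq:kernel}
\int_{B_0}\frac{\one\{z\in x+\frac1{16}M(x)\}}{|M(x)|}\,dx\ge c,\qquad
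\int_{B_0}\frac{\one\{z'\in x+\frac18M(x)\}}{|M(x)|}\,dx\le C .
\end{equation}

\medskip\noindent\emph{Step 2: $|M(x)|\ge ch^{d/2}$.}
For $\xi\in\R^d$, put $l_\xi(z)=\phi(x)+h/2+\xi\cdot(z-x)$. The function $\xi\mapsto\int(l_\xi-\phi)_+dz$ is lower semicontinuous. It is finite and differentiable in the interior of the domain of $\phi^*$. It is infinite elsewhere, since $l_\xi-\phi$ is then nondecreasing in some direction.

At a minimizer, the bounded convex set $S=\{\phi<l_\xi\}$ has center of mass $x$. Therefore $\pm\frac1d(S-x)\subset S-x$, which gives $\frac1d(S-x)\subset M(x)$. Alexandrov's estimate $h^d\le C|S|\,|\partial\phi(S)|\le C\|f\|_\infty|S|^2$ proves the claim.

\medskip\noindent\emph{Step 3: $\int_{B_0}h\,w(x)^{-2}dx\le C$.}
Let $w_j(x)=\max\{t:te_j\in M(x)\}$, so that $w\ge\min_jw_j/\sqrt d$. Restrict $\phi$ and $w_j$ to a line parallel to $e_j$, and let the measure $m$ be the second derivative of this restriction of $\phi$. Then
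\[
h=\int(w_j(s)-|t-s|)_+\,dm(t).
\]
Comparing these tent functions shows that $w_j$ is $1$-Lipschitz on the line. So $w_j(s)-|t-s|\le w_j(t)$, and wherever the left-hand side is positive we have $w_j(s)\ge\max(|t-s|,w_j(t)/2)$. Hence
\[
\int\frac{h\,ds}{w_j(s)^2}\le\iint\frac{w_j(t)\,ds}{\max(|t-s|,w_j(t)/2)^2}\,dm(t)=8m(\R)\le16\,\mathrm{Lip}(\phi).
\]
Integrate over the lines that meet $B_0$ and sum over $j$.

\medskip\noindent\emph{Step 4: a local estimate.}
Fix $r\le r_0$ and $\eta>0$, and let $K^r$ be the $r$-neighborhood of $K$. Fix $x$, and write $M=M(x)$ and $w=w(x)$. We claim that
\begin{equation}\label{eq:local}
\Delta\phi\big(K\cap(x+\tfrac1{16}M)\big)\le C_\eta\int_{K^r\cap(x+\frac18M)}\tr A\,dz+C|M|\Big(\frac{\eta h}{w^2}+\frac h{r^2}\Big).
\end{equation}
Let $(z_j)$ be a maximal $w/8$-separated subset of $K\cap(x+\frac1{16}M)$. The balls $B(z_j,w/16)$ are disjoint, and their union $W$ lies in $x+\frac18M$. Since \eqref{eq:flat} holds on $B(z_j,w/2)$, we have $\Delta\phi(B(z_j,w/4))\le Chw^{d-2}$. Summing over $j$,
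\begin{equation}\label{eq:cover}
\Delta\phi\big(K\cap(x+\tfrac1{16}M)\big)\le C|W|\,h/w^2 .
\end{equation}
This proves \eqref{eq:local} if $w>r$.

Suppose now that $w\le r$. Then $W\subset K^r$, and $|W|\le C\int_Wf$ by \eqref{eq:dens}. By John's theorem there is a matrix $P\succ0$ with $PB(0,1)\subset M\subset\sqrt d\,P\bar B(0,1)$. Put $\tilde A=PAP/h$. After rescaling by $P$, \eqref{eq:flat} gives
\[
\int_{x+\frac12M}\tr\tilde A\,dz\le C|M|.
\]
By Step 2, $\det\tilde A\ge cf$. The smallest eigenvalue of $P$ is at most $w$, so the smallest eigenvalue of $\tilde A$ is at most $(w^2/h)\tr A$. Since $f$ is bounded, Young's inequality yields
\[
f\le Cf^{1/d}\le C\Big(\frac{w^2}h\tr A\Big)^{1/d}(\tr\tilde A)^{(d-1)/d}\le C_\eta\frac{w^2}h\tr A+\eta\tr\tilde A .
\]
Integrating over $W$ and inserting the result in \eqref{eq:cover} proves \eqref{eq:local}.

\medskip\noindent\emph{Step 5: conclusion.}
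Divide \eqref{eq:local} by $|M(x)|$ and integrate over $x\in B_0$. By \eqref{eq:kernel} and Step 3,
\[
\Delta\phi(K)\le C_\eta\int_{K^r}\tr A\,dz+C\eta+Ch/r^2 .
\]
Let $h\to0$, then $r\to0$, and finally $\eta\to0$. Since $|K|=0$ and $\tr A$ is locally integrable, $\Delta\phi(K)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:balanced}]
Write $\rho=\mu_\P$ and $O=O_\rho$. Let $\Gamma$ be the set of points of $O$ at which the averages of $\rho$ over small balls have a positive lower limit. Then $\rho(\Gamma)=1$. We first show that, for $\P$-almost every $\nu$, there is a convex function $\phi_\nu$ on $O$ such that
\begin{equation}\label{eq:nosing}
(\nabla\phi_\nu)_\#\rho=\nu,\qquad\Delta_s\phi_\nu(\Gamma)=0 .
\end{equation}
In case (b) this is immediate.

In case (a), note first that $\rho$ is bounded. Indeed, for $\sigma\in\DD$, \eqref{eq:jac} and the arithmetic-geometric mean inequality give, $\sigma$-a.e.,
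\begin{equation}\label{eq:sup}
\frac1n\sum_{i=1}^n\tr A^{\sigma,\bnu_i}\ge d\Big(\frac{\sigma}{M_n}\Big)^{1/d},\qquad M_n=\Big(\frac1n\sum_{i=1}^n\|\bnu_i\|_\infty^{-1/d}\Big)^{-d}.
\end{equation}
With Lemma \ref{lem:finite} this yields $\bmu_{\P_n}\le M_n$, as in \cite{AC,KP}. Almost surely $M_n$ has a finite limit, and the bound passes to $\rho$ by \eqref{eq:weak}.

Let $Y$ be the interior of the support of $\nu$, and let $\nabla\psi$ be the optimal map from $\nu$ to $\rho$. For large $R\le\infty$, set
\[
\phi^R(x)=\sup\{x\cdot y-\psi(y):\ y\in Y,\ |y|<R\}.
\]
The function $\phi_\nu=\phi^\infty$ is finite on $O$, and its gradient pushes $\rho$ to $\nu$. For finite $R$, $\phi^R$ is convex and Lipschitz on $\R^d$. Because $Y\cap B(0,R)$ is convex, the Monge--Amp\`ere measure of $\phi^R$ is the image under $\nabla\psi$ of Lebesgue measure on $Y\cap B(0,R)$. By the lower bound on $\nu$, it has a density $f\le C\rho$, which is bounded.

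Let $O'$ be open and relatively compact in $O$, and let $R$ exceed the Lipschitz constant of $\phi_\nu$ on $O'$. Then $\phi^R=\phi_\nu$ and $f\ge\rho/\|\nu\|_\infty$ on $O'$. Theorem \ref{th:MA} gives $\Delta_s\phi_\nu(\Gamma\cap O')=0$, which proves \eqref{eq:nosing}.

We now average over $\nu$. Normalize the potentials to vanish at a fixed point of $O$. The pairs $(\nu,\phi_\nu)$ satisfying \eqref{eq:nosing} form a Borel subset of $\DD\times C(O)$, so $\phi_\nu$ can be chosen $\P$-measurably by the Jankov--von Neumann theorem. By Lemma \ref{lem:grad}, $\sup_{O'}|\nabla\phi_\nu|\le C\int|y|\,d\nu$ with $C$ independent of $\nu$. Thus $\bar\phi=\int\phi_\nu\,d\P$ is finite and convex on $O$, and its first two distributional derivatives are the averages of those of $\phi_\nu$. Moreover,
\[
\int W_2^2\big((\nabla\bar\phi)_\#\rho,\nu\big)d\P\le\int\|\nabla\bar\phi-\nabla\phi_\nu\|_{L^2(\rho)}^2\,d\P=\int W_2^2(\rho,\nu)\,d\P-\|\nabla\bar\phi-\id\|^2_{L^2(\rho)} .
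\]
By minimality of $\rho$, $\nabla\bar\phi=\id$ $\rho$-a.e. Consequently the a.c.\ part of the measure
\begin{equation}\label{eq:average}
D^2\bar\phi=\Big(\int A_\nu\,d\P(\nu)\Big)dx+\int D_s^2\phi_\nu\,d\P(\nu)
\end{equation}
equals $I$ $\rho$-a.e., where $A_\nu$ is the Alexandrov Hessian of $\phi_\nu$. For an arbitrary $\P$ and any measurable choice of potentials, this argument gives $\int A_\nu\,d\P\preceq I$ $\rho$-a.e. Under \eqref{eq:nosing}, the last term of \eqref{eq:average} vanishes on $\Gamma$, and \eqref{eq:balance} follows.
\end{proof}

\subsection{Proof of convergence properties}

\begin{proof}[Proof of Theorem \ref{th:LLN}]
We work on the almost sure event where $\TT(\P_n,\P)\to0$. Claim (i) follows from Theorem \ref{th:main}.

(ii) By (i) we may assume $\gamma_n>0$. The transport term of \eqref{eq:pen} converges to \eqref{eq:bar} uniformly over probability measures on $\Omega$. The penalty is nonnegative, and it is finite on a dense set. Hence every limit point of $\bmu_{\P_n}^{\gamma_n}$ minimizes \eqref{eq:bar} among measures on $\Omega$. Since $\mu_\P$ is supported in $\Omega$, we get $W_2(\bmu_{\P_n}^{\gamma_n},\mu_\P)\to0$. By Lemma \ref{lem:avg}, it remains to prove that $\sigma=\bmu_{\P_n}^\gamma$ satisfies
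\begin{equation}\label{eq:penstretch}
\frac1n\sum_{i=1}^n\St(\sigma,\bnu_i)\le d\qquad\text{for every }\gamma>0 .
\end{equation}

Let $\mathcal C$ be the set of convex functions on $\R^d$ that vanish at $0$ and have their subgradients in $\Omega$. It is convex, and compact for local uniform convergence. For measures on $\Omega$, Kantorovich duality reads
\[
W_2^2(\mu,\nu)=\max_{\phi\in\mathcal C}\int(|x|^2-2\phi)\,d\mu+\int\Big(|y|^2-2\max_{x\in\Omega}\big(x\cdot y-\phi(x)\big)\Big)d\nu(y).
\]
The objective is affine in $\mu$, and concave and continuous in $\phi$. By Sion's minimax theorem, there are $\phi_i\in\mathcal C$ such that $\nabla\phi_i$ is optimal from $\sigma$ to $\bnu_i$ and $\sigma$ minimizes
\[
\mu\longmapsto\gamma E(\mu)-2\int u\,d\mu,\qquad u=\frac1n\sum_i\phi_i-\frac{|x|^2}2 .
\]
By the Fenchel--Young inequality, $\sigma=F(u)$ on $\Omega$, where $F(s)=(G^*)'(2s/\gamma-a)$ and the constant $a$ normalizes the mass. The function $F$ is continuous, nonnegative and nondecreasing.

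Let $\Delta_au$ be the a.c.\ part of $\Delta u$. We claim that every continuous nondecreasing function $\Phi\ge0$ satisfies
\begin{equation}\label{eq:ibp}
\int_\Omega\Phi(u)\,\Delta_au\,dx\le0 .
\end{equation}
By uniform approximation, we may take $\Phi$ smooth. Let $u_\delta$ be obtained from $u$ by mollifying the $\phi_i$. Since $\nabla u_\delta(x)\in\Omega-x$ and $\Omega$ is convex, the outer normal derivative of $u_\delta$ on $\partial\Omega$ is nonpositive. Integration by parts gives $\int_\Omega\Phi(u_\delta)\Delta u_\delta\le0$. As $\Delta u_\delta\ge-d$ and $\Delta u_\delta\to\Delta_au$ a.e., Fatou's lemma proves \eqref{eq:ibp}.

Now $\Delta_au=\frac1n\sum_i\tr A^{\sigma,\bnu_i}-d$ holds $\sigma$-a.e. The choice $\Phi=F$ therefore gives \eqref{eq:penstretch}.

(iii) We already know that $\bmu_{\P_n}\le M_n$. For $\gamma>0$, \eqref{eq:sup} shows that $\Delta_au>0$ a.e.\ on $\{\sigma>M_n\}$. Taking $\Phi=(F-M_n)_+$ in \eqref{eq:ibp} gives $\sigma\le M_n$, which is the maximum principle of \cite{CEK} for a general $G$. Almost surely $M_n$ has a finite limit, and we interpolate between $L^1$ and $L^\infty$.
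\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Put $\rho=\mu_\P$, $\sigma=\bmu_{\P_n}^\gamma$, $\eps=\gamma/2$ and $\alpha=1/L$. Let $\phi_i=\phi_{\bnu_i}$, normalized by $\phi_i(0)=0$. As in the proof of Theorem \ref{th:balanced}, $\E\nabla\phi_i=\id$, so $\E\phi_i=|x|^2/2$. Define
\[
\LL=\Delta-\nabla V\cdot\nabla,\qquad\zeta=\frac1n\sum_i\phi_i-\frac{|x|^2}2+\eps V .
\]
Integrations by parts over $\R^d$ are justified by cutoffs $\chi(x/R)$. In particular $\int\LL\zeta\,d\rho=0$. The field $\nabla\Delta\phi_i$ is bounded, because $\Delta\phi_i$ is bounded and has a Lipschitz gradient.

\medskip\noindent\emph{Step 1: optimality conditions.}
Let $\nabla\varphi_i$ be the optimal map from $\sigma$ to $\bnu_i$, and let $\bar\varphi=\frac1n\sum_i\varphi_i$. For $\eps>0$, it is proved in \cite{CEK} that $\sigma$ exists, is unique and positive, and is characterized by
\begin{equation}\label{eq:CEK}
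\bar\varphi=|x|^2/2+\eps\log\sigma+\text{constant}\qquad\text{on }\R^d .
\end{equation}
Thus $\log\sigma$ is semiconvex and $\nabla\log\sigma\in L^2(\sigma)$. Discarding the nonnegative singular part of $\Delta\log\sigma$, we obtain
\begin{align*}
\int(\Delta_a\log\sigma-\nabla V\cdot\nabla\log\sigma)\,d\sigma
&\le-\int\nabla\log\sigma\cdot(\nabla\log\sigma+\nabla V)\,d\sigma\\
&\le\int\nabla V\cdot(\nabla\log\sigma+\nabla V)\,d\sigma=-\int\LL V\,d\sigma .
\end{align*}
Together with \eqref{eq:CEK}, this gives
\begin{equation}\label{eq:opt}
\frac1n\sum_i\Big(\St(\sigma,\bnu_i)-\int\nabla V\cdot\nabla\varphi_i\,d\sigma\Big)\le\int\LL\Big(\frac{|x|^2}2-\eps V\Big)d\sigma .
\end{equation}
For $\eps=0$, \eqref{eq:opt} holds with equality by Lemma \ref{lem:finite}.

We also need two deterministic bounds of the type proved in \cite{CEK}. With $k=d+9$,
\begin{equation}\label{eq:envelope}
\|\rho\|_\infty+\|\sigma\|_\infty\le C,\qquad\int|x|^kd\sigma\le C .
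\end{equation}
The density $\rho$ is bounded because $1\ge\rho(x)\int e^{-\nabla V(x)\cdot z-L|z|^2/2}dz\ge c\rho(x)$. Hence $\bnu_i\le C$ and $M_n\le C$. The inequality $\sigma\le M_n$ follows as in the previous proof, by testing $\Delta\log\sigma$ against $(\sigma-M_n)_+$ when $\eps>0$.

For the moment bound, put $m=\min(|x|,R)$ and integrate the identity $x=\nabla\bar\varphi-\eps\nabla\log\sigma$ against $m^{k-2}x\,d\sigma$. This gives $\int m^kd\sigma\le\int(|\nabla\bar\varphi|^2+C)m^{k-2}d\sigma$. We conclude by H\"older's inequality, since $\int|\nabla\bar\varphi|^kd\sigma\le\frac1n\sum_i\int|y|^kd\bnu_i\le C$.

\medskip\noindent\emph{Step 2: the stretch controls the relative entropy.}
Fix $i$ and omit it from the notation. Let $\nabla\psi$ be the optimal map from $\bnu$ to $\sigma$, with derivative $H$. The function $\psi$ is finite on $\R^d$, since $\bnu$ has full support. The map $U=\nabla\psi\circ\nabla\phi$ pushes $\rho$ to $\sigma$, and $\nabla\varphi\circ U=\nabla\phi$ a.e. Set $v=U-\id$. We claim that
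\begin{equation}\label{eq:key}
\alpha\KL(\sigma|\rho)\le\St(\sigma,\bnu)-\int\nabla V\cdot\nabla\varphi\,d\sigma-\int\LL\phi\,d\sigma+C\int|v|^2d\rho .
\end{equation}

Write $B=D^2\phi$, $P=B-\alpha I\succeq0$ and $N=B^{1/2}H(\nabla\phi)B^{1/2}$. By \eqref{eq:jac},
\begin{equation}\label{eq:a}
\log\frac\sigma\rho(U)=V(U)-V-\log\det N\le v\cdot\nabla V+\frac L2|v|^2-\log\det N .
\end{equation}
Since $-\log\det N\le\tr(N^{-1}-I)$ and $\tr\big(P(N+N^{-1}-2I)\big)\ge0$,
\begin{equation}\label{eq:b}
-\alpha\log\det N\le\tr(BN^{-1})-\Delta\phi+\tr\big(P(N-I)\big).
\end{equation}
The first term on the right equals $\tr H^{-1}(\nabla\phi)$, and its integral against $\rho$ is $\St(\sigma,\bnu)$.

To treat the last term, replace $\psi$ by a mollification. As $P$ and $B$ commute, we then have $\tr(P(N-I))=\tr(P\,Dv)$, and this quantity is at least $-\tr P$. Integrate it by parts against $\chi(x/R)\rho$. Remove the mollification and then the cutoff by Fatou's lemma. This gives
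\begin{equation}\label{eq:c}
\int\tr\big(P(N-I)\big)d\rho\le\int v\cdot(P\nabla V-\nabla\Delta\phi)\,d\rho .
\end{equation}
Combining \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c},
\[
\alpha\KL(\sigma|\rho)\le\St(\sigma,\bnu)+\int\big(v\cdot B\nabla V-\Delta\phi-v\cdot\nabla\Delta\phi+C|v|^2\big)d\rho .
\]
The Lipschitz bounds of Assumption \ref{hyp:smooth} give
\begin{align*}
-\Delta\phi-v\cdot\nabla\Delta\phi&\le-\Delta\phi(U)+C|v|^2,\\
v\cdot B\nabla V&\le\big(\nabla\phi(U)-\nabla\phi\big)\cdot\nabla V(U)+C|v|^2 .
\end{align*}
For the second line, write $\nabla\phi(U)-\nabla\phi=\int_0^1B(x+tv)v\,dt$ and compare both $B(x)\nabla V(x)$ and $B(x+tv)\nabla V(U)$ with $(B\nabla V)(x+tv)$. Using $\nabla\phi=\nabla\varphi(U)$ and $U_\#\rho=\sigma$, we obtain \eqref{eq:key}.

\medskip\noindent\emph{Step 3: the quadratic remainder.}
The pair $(U_i,\nabla\phi_i)$ pushes $\rho$ to an optimal coupling of $\sigma$ and $\bnu_i$. As in \cite{CMRS}, strong convexity of $\phi_i$ gives
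\begin{align*}
\tfrac12W_2^2(\sigma,\bnu_i)-\tfrac12W_2^2(\rho,\bnu_i)&=\int\frac{|x|^2}2\,d(\sigma-\rho)-\int\nabla\phi_i\cdot v_i\,d\rho\\
&\ge\int\Big(\frac{|x|^2}2-\phi_i\Big)d(\sigma-\rho)+\frac\alpha2\int|v_i|^2d\rho .
\end{align*}
Moreover $E(\sigma)-E(\rho)\ge-\int V\,d(\sigma-\rho)$. Since $J^\gamma_{\P_n}(\sigma)\le J^\gamma_{\P_n}(\rho)$, it follows that
\begin{equation}\label{eq:energy}
\frac\alpha{2n}\sum_i\int|v_i|^2d\rho\le\int\zeta\,d(\sigma-\rho).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Average \eqref{eq:key} over $i$, and use \eqref{eq:opt} and \eqref{eq:energy}. For a deterministic constant $C_0$, we get
\[
\KL(\sigma|\rho)\le\int g\,d(\sigma-\rho),\qquad g=C_0\zeta-\alpha^{-1}\LL\zeta .
\]
Since $\|\sqrt\sigma-\sqrt\rho\|_2^2\le\KL(\sigma|\rho)$, the Cauchy--Schwarz inequality gives $\KL(\sigma|\rho)\le2\int g^2d(\sigma+\rho)$. A second application of it, with \eqref{eq:envelope}, yields
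\[
\KL(\sigma|\rho)\le C\Big(\int g(x)^4(1+|x|)^{-d-9}dx\Big)^{1/2}.
\]
For each $x$, the variable $g(x)$ is an average of $n$ independent centered variables bounded by $C(1+|x|)^2$, plus a deterministic term bounded by $C\eps(1+|x|)^2$. Hence $\E g(x)^4\le C(n^{-2}+\eps^4)(1+|x|)^8$. Jensen's inequality now gives $\E\,\KL(\sigma|\rho)\le C(n^{-1}+\gamma^2)$.
\end{proof}

\end{document}
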